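# Superharmonic Solitons of Every Odd Order in Damped Duffing Metastructures and the Lowest Frequency that Sustains Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how far below its natural frequency a weakly damped chain of Duffing oscillators can be driven while still localizing energy. Coupling and disorder may be any fixed multiple of the damping ratio $\zeta$, and the nonlinearity may be hardening or softening. For every odd $m\ge3$, the exact lattice equation is proved to have exponentially stable solitons when driven near $1/m$ of its natural frequency, with a threshold forcing of order $\zeta^{3/(2m)}$. No disorder is required. A temporary defect nucleates these solitons from rest, and they survive its removal. If the forcing is limited to $F_0$, the lowest frequency that sustains localization near the quasi-static response is asymptotic to $2S(F_0)/(3\ln(1/\zeta))$, where $S$ is an explicit integral. All results hold for sufficiently small $\zeta$, uniformly in the number of oscillators.

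**Keywords:** Nonlinear metastructures, Superharmonic resonance, Standing solitons, Exponential asymptotics, Discrete Nonlinear Schrödinger Equation

## 1 Introduction

Arrays of nonlinear resonators can concentrate vibration in a few cells, which makes them attractive for sensing and energy harvesting. Driven localized modes have been observed in micromechanical cantilevers [1] and steered with removable impurities [2, 3]. Small devices, however, have natural frequencies far above those of most available excitations.

Near primary resonance, localization is described by the damped, driven Nonlinear Schrödinger Equation (NLS). Its solitons have been charted numerically in the continuous and discrete settings [4, 5], and stability theorems are available in the continuous one [6]. Muda et al. [7] justified the discrete NLS for a finite ring over finite times. Dissipative breathers can also be continued from uncoupled cells that have coexisting attractors [8, 9], and Hennig [10] gave general conditions for their existence and absence.

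Superharmonic localization was recently studied by Alcântara et al. [11]. They derived an envelope equation by multiple scales for excitation at one third of the natural frequency. In their simulations, solitons formed at defects that lower the stiffness and disappeared when the defect was removed. They left open whether a periodic chain can localize energy in this regime.

Higher orders raise a further difficulty. A single Duffing oscillator has a long sequence of superharmonic resonances [12], whose strength decays exponentially with the order. Averaging theory gives upper bounds for such effects [13, 14], with exponents expressed through complex-time integrals of the frequency [15, 16]. To prove that a resonance overcomes damping, a lower bound is needed as well.

This paper makes three contributions:

1. It proves the existence, stability and nucleation of solitons at every odd order, with or without disorder. For small damping, this answers the question of [11].
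2. It finds the exact exponential rate of the high-order resonances at finite forcing.
3. It obtains the sharp low-frequency limit of localization under the constraint $F\le F_0$:

$$\Theta_*=\frac{2\,S(F_0)}{3\ln(1/\zeta)},\tag{1}$$

with $S$ given by Eq. (7). To my knowledge, this law has not been established before, even as a bistability threshold for one oscillator.

Section 2 derives the soliton equation with error bounds. Section 3 measures the resonances of the isolated oscillator. Section 4 states and proves the two main theorems, and Section 5 discusses their limits. Two technical proofs are given in the appendices.

## 2 Derivation of the lattice soliton equation at arbitrary superharmonic order

This section reduces the lattice to a discrete NLS, with errors that are uniform in the resonance order. The nondimensional equation of motion is

$$\ddot u_n+2\zeta_n\dot u_n+(1+f_n)u_n+su_n^3+\sum_j\big[\chi_{nj}(u_n-u_j)+\tilde\chi_{nj}(u_n-u_j)^3\big]=F\cos\Theta t, \tag{2}$$

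with $s=1$ for hardening and $s=-1$ for softening. The cells form a ring, an open chain or the infinite chain. The couplings are real and symmetric, and they vanish when the distance $|n-j|$ exceeds $\alpha$. The chain is *admissible* if

$$\zeta\le\zeta_n\le M\zeta,\qquad |f_n|,\ |\chi_{nj}|,\ |\tilde\chi_{nj}|\le M\zeta. \tag{3}$$

It is *periodic* if it is invariant under $n\mapsto n+1$. For uniform excitation, Eq. (3) of [11] takes this form after its displacement is multiplied by $-\sqrt\varepsilon$, with $\zeta$ of order $\varepsilon$.

Fix $s$, $\alpha$, $M\ge2$ and $0<F_0<F_c:=2/(3\sqrt3)$. Here $F_c$ is the static collapse load of the softening cell. Constants $c,C$ and terms $o(1)$, taken as $\zeta\to0$, may depend on these fixed data. They are uniform over admissible chains of all lengths. The supremum norm over cells is written $\|\cdot\|$.

### 2.1 Quasi-Static Motion and Phase Variable

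Define

$$v(x)=\tfrac2{\sqrt3}\sin\!\big(\tfrac13\arcsin(x/F_c)\big),\qquad \varpi(x)=\big(1-3v(x)^2\big)^{1/2}. \tag{4}$$

Since $v=x+v^3$, the Taylor coefficients of $v$ are nonnegative. Both functions are holomorphic in the plane $\Sigma$ cut along the real half-lines $|x|\ge F_c$. On $\Sigma$, the function $\varpi^2=2\cos(\frac23\arcsin(x/F_c))-1$ has positive real part, so $|\arg\varpi|<\pi/4$.

Let $\tau=\Theta t$, and put $\sigma=i$ for hardening and $\sigma=1$ for softening. The quasi-static response, which solves $u+su^3=F\cos\tau$, and its instantaneous natural frequency are

$$u^0=\sigma^{-1}v(\sigma F\cos\tau),\qquad \omega=\varpi(\sigma F\cos\tau)=\big(1+3s(u^0)^2\big)^{1/2}. \tag{5}$$

With $\bar\omega$ the mean of $\omega$ over $\tau$, set

$$\theta=\frac1{\bar\omega}\int_0^\tau\omega\,d\tau,\qquad \nu=\frac{\bar\omega}{\Theta}. \tag{6}$$

The resonance of order $m$ corresponds to $\nu\approx m$. Primes denote $\theta$-derivatives, and $\langle\cdot\rangle$ denotes the mean over $\theta$.

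Complex values of $F$ will be needed. Let $\tau_*$ solve $\sigma F\cos\tau_*=F_c$ with $\operatorname{Im}\tau_*>0$. Put $r(F)=\operatorname{Im}\theta(\tau_*)$ and $r(0)=\infty$. For $F>0$ one has $r=S/\bar\omega$, where

$$S(F)=\begin{cases}\displaystyle\int_0^{\operatorname{arsinh}(F_c/F)}\varpi(F\sinh y)\,dy,& s=1,\\[3mm] \displaystyle\int_0^{\operatorname{arcosh}(F_c/F)}\varpi(F\cosh y)\,dy,& s=-1.\end{cases} \tag{7}$$

Finally, define

$$Z=F_c\exp\Big(-\int_0^{F_c}\frac{1-\varpi(x)}x\,dx\Big), \tag{8}$$

and the algebra norm $\|y\|_\kappa=\sum_k|y_k|e^{\kappa|k|}$ for $y=\sum_k y_ke^{ik\theta}$.

**Lemma 1.** *There is a compact convex complex neighborhood $\mathcal D$ of $[0,F_0]$ with the following properties.*

*(i) On $\mathcal D$, $r$ is positive and $r(F)+\ln|F|$ is harmonic, with value $\ln 2Z$ at $F=0$.*

*(ii) Let $0<\eta\le1/10$ and $\kappa=(1-\eta)r(F)$. As functions of $\theta$, the quantities $u^0$ and $\omega^{\pm1/2}-1$ and their first three derivatives have norm $\|\cdot\|_\kappa\le C_\eta/r(F)$. They depend holomorphically on $F$.*

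*(iii) Both $S$ and $r$ decrease strictly on $(0,F_0]$.*

The proof is in Appendix A.

### 2.2 Secular Term of Order $m$

Substituting $u=u^0+\omega^{-1/2}w$ and using $d/dt=(\omega/\nu)\,d/d\theta$ gives

$$\ddot u+u+su^3-F\cos\tau=\omega^{3/2}\mathcal N(w),\qquad \mathcal N(w)=\nu^{-2}(w''+qw+g)+w+aw^2+bw^3, \tag{9}$$

where

$$q=-\omega^{-1/2}(\omega^{1/2})'',\quad g=\omega^{-1/2}\big(\omega(u^0)'\big)',\quad a=3su^0\omega^{-5/2},\quad b=s\omega^{-3}.$$

All four coefficients are even in $\theta$. The functions $q,b$ contain only even harmonics, and $g,a$ only odd ones. From now on, $m\ge3$ is odd and $|\nu-m|\le\min(1,m/20)$.

**Lemma 2.** *Let $F\in\mathcal D$ and let $mr(F)$ be large, depending on $\eta$. There are a cosine series $W$, containing only odd harmonics other than $m$, and a number $h$ such that $\mathcal N(W)=2h\cos m\theta$ and*

$$\|W\|_\kappa\le\frac{C_\eta}{m^2r},\qquad \|W'\|_\kappa\le \frac{C_\eta}r,\qquad |h|\le C_\eta e^{-(1-\eta)mr}. \tag{10}$$

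*Both are holomorphic in $(F,\nu)$, real for real parameters, and independent of $\eta$.*

*Proof.* For odd $k\ne\pm m$ the equation reads

$$W_k=-\frac{\big(g+qW+\nu^2(aW^2+bW^3)\big)_k}{\nu^2-k^2}.$$

Here $|\nu^2-k^2|\ge\max(m,|k|)$ and $|\nu^2-k^2|^{-1}\le C|k|/m^2$. The term $g$ therefore contributes at most $C\|g'\|_\kappa/m^2$. On a ball of radius $C_\eta/(m^2r)$, the other terms have Lipschitz constant $O(1/(mr))$. Iteration from $W=0$ converges, and the iterates are holomorphic and independent of $\eta$. The numerator has norm $O(1/r)$, which bounds $W'$. Its $m$-th coefficient is $\nu^2h$, which bounds $h$. ∎

Thus the common background $U=u^0+\omega^{-1/2}W$ satisfies exactly

$$\ddot U+U+sU^3=F\cos\Theta t+2h\,\omega^{3/2}\cos m\theta. \tag{11}$$

The number $h$ will be called the *pump*.

### 2.3 Normal Form and Error Bounds

Write $u_n=U+\omega^{-1/2}\xi_n$ and use the fast time $\varphi=\nu\theta$. Then

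$$\partial_\varphi^2\xi_n+(1+Q)\xi_n+\tilde a\xi_n^2+b\xi_n^3+2h\cos m\theta+R_n=0. \tag{12}$$

Here $\tilde a=a+3bW$, and $Q=\nu^{-2}q+2aW+3bW^2$ has norm $O(1/(m^2r))$. The term $R_n$ is $\omega^{-3/2}$ times the damping, defect and coupling terms of Eq. (2).

Put $z=(\xi-i\partial_\varphi\xi)/\sqrt2$. Without its last two terms, Eq. (12) becomes $\partial_\varphi z=i\,\partial H/\partial\bar z$, with

$$H=|z|^2+Q\xi^2/2+\tilde a\xi^3/3+b\xi^4/4.$$

**Lemma 3.** *Let $F\in\mathcal D$, $\eta=1/10$ and $mr$ be large. On a fixed neighborhood of $z=0$ there is a uniformly bounded analytic symplectic map $\Phi(\cdot,\theta)$, periodic in $\theta$ and fixing $0$, with the following properties for real $\theta$.*

*(i) It transforms $H$ into $N(|z|^2,\theta)+O(e^{-0.81mr}|z|^2)$, and $N=H\circ\Phi+O(1/(mr))$.*

*(ii) With $\Omega(I,\theta)=\partial_IN(I,\theta)$, both $\Omega(0,\theta)-1$ and $D\Phi(0,\theta)-\mathrm{Id}$ are $O(1/(m^2r))$.*

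*(iii) The construction is holomorphic in $(F,\nu)$ and real for real parameters.*

The proof is in Appendix B. Now take $F\in[0,F_0]$ and $\nu$ real, and assume for some fixed $C_1$ that

$$e^{-mr(F)}\le\zeta^{7/5},\qquad |h|\le C_1\zeta^{3/2}. \tag{13}$$

Then $mr\to\infty$ and $e^{-0.81mr}=o(\zeta)$. Also $U-u^0$ and $\dot U$ are $o(1)$.

**Proposition 4.** *Under (13), a time-periodic, uniformly bi-Lipschitz change of variables turns Eq. (2), on a fixed neighborhood of the background, into*

$$\partial_\varphi z_n=i\Omega(|z_n|^2,\theta)z_n-\frac{\zeta_n}{\omega}z_n+i(\mathsf Lz)_n+i\sqrt2\,h\cos m\theta+E_n(\theta,z). \tag{14}$$

*The real symmetric matrix $\mathsf L(\theta)$ and the remainder satisfy*

$$2(\mathsf Lz)_n=\frac{1-3s(u^0)^2}{\omega^4}f_nz_n+\frac1{\omega^2}\sum_j\chi_{nj}(z_n-z_j), \tag{15}$$

$$\|E(\theta,0)\|=o(\zeta^{3/2}),\qquad \|D_zE\|\le\zeta\big(o(1)+C\|z\|\big). \tag{16}$$

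*Moreover, $\partial_I\Omega(0,\theta)=\gamma(\theta)+o(1)$, where*

$$\gamma=\frac{3s}{4}\,\frac{1-7s(u^0)^2}{\omega^5}. \tag{17}$$

*Proof.* Three substitutions are made.

First, at $\xi=0$ one has $R_n=\zeta p_n:=\omega^{-3/2}(2\zeta_n\dot U+f_nU)$, with $\|p_n\|_\kappa\le C$. Solve

$$\nu^{-2}y_n''+(1+Q)y_n+p_n=0$$

on the harmonics $|k|\le0.9m$. This is possible by a Neumann series, since there $|1-k^2/\nu^2|\ge0.09$. For real $\theta$, the omitted harmonics are $O(e^{-0.81mr})$ and $\nu^{-2}y_n''=O((mr)^{-2})$. Hence $\zeta y_n=-f_nu^0\omega^{-3/2}+o(\zeta)$.

Replacing $\xi_n$ by $\xi_n+\zeta y_n$ reduces the source $\zeta p_n$ to $O(\zeta^2)$ and creates the linear term $2\tilde a\zeta y_n\xi_n$. Up to terms obeying (16), $R_n$ is thereby replaced with $2\zeta_n\omega^{-1}\partial_\varphi\xi_n+2(\mathsf L\xi)_n$.

Second, apply $\Phi$ in every cell. Since $D\Phi=\mathrm{Id}+o(1)+O(|z|)$, the pump and the terms of order $\zeta$ change only by terms obeying (16). The result is Eq. (14) with an additional term $B\bar z$, where $B=\operatorname{diag}(\zeta_n/\omega)+i\mathsf L$.

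Third, replace $z$ by $z+\frac i2B\bar z$, which cancels that term. The errors contain a factor $B'/\nu$, or a factor $B$ multiplied by $B$, $h$, $\Omega(0,\theta)-1$ or $O(\|z\|^2)$. They all obey (16).

By Lemma 3(i), $\Phi(\cdot,\theta)$ conjugates the frozen Hamiltonian $|z|^2+a\xi^3/3+b\xi^4/4$ to $N+o(1)$. The frozen oscillator has frequency $1+(\frac34b-\frac56a^2)I+O(I^2)$ at action $I$ [17]. The coefficient of $I$ is a symplectic invariant and is continuous in the 4-jet of the Hamiltonian. Substituting $a$ and $b$ gives (17). ∎

In the hardening case, $F<F_c$ implies $(u^0)^2<1/7$. Hence, for both signs of $s$, the quantities $s\gamma$ and $1-3s(u^0)^2$ are bounded below by positive constants.

### 2.4 Envelope Equation

The function $\nu(\langle\Omega(0,\cdot)\rangle-1)$ is holomorphic and $O(1/(mr))$ for $|\nu-m|\le3/20$. By Rouché's theorem, the equation $\nu\langle\Omega(0,\cdot)\rangle=m$ has a unique root $\nu_m(F)$ near $m$. This root is holomorphic in $F$, and $\nu_m(0)=m$. The pump at exact resonance is

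$$h_m(F)=h(F,\nu_m(F)).$$

Suppose that $m=O(\ln(1/\zeta))$ and that the first inequality in (13) holds. For a fixed detuning $\Delta$, choose $\nu$, and hence $\Theta$, by

$$\langle\Omega(0,\cdot)\rangle=m/\nu-s\Delta\zeta/\bar\omega. \tag{18}$$

The same argument gives a real root $\nu=\nu_m(F)+O(m\zeta)$, continuous in $F$. By (10) and Cauchy's estimate, $h=h_m(F)+o(\zeta^{3/2})$.

Put $\Gamma=s\bar\omega\langle\gamma\rangle>0$, $T=\zeta\varphi/\bar\omega$, and

$$z_n=i(\zeta/\Gamma)^{1/2}e^{i(m\theta+\vartheta)}\psi_n,\qquad \vartheta(\theta)=\nu\int_0^\theta\big(\Omega(0,\cdot)-\langle\Omega(0,\cdot)\rangle\big)=o(1).$$

In the softening case, replace $\psi$ by $\bar\psi$. Under (13), the equation for $\psi$ is a polynomial vector field with bounded coefficients, plus a remainder that is $o(1)$ in $C^1$ on bounded sets. Its period in $T$ is $O(m\zeta)=o(1)$. Since $\langle\omega^{-1}\rangle=1/\bar\omega$, the average of the polynomial field is

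$$\frac{d\psi_n}{dT}=-d_n\psi_n+i\big[(|\psi_n|^2-\Delta)\psi_n+(\mathcal L\psi)_n\big]+P, \tag{19}$$

$$d_n=\zeta_n/\zeta,\qquad \mathcal L=s\bar\omega\langle\mathsf L\rangle/\zeta,\qquad P=\bar\omega(\Gamma/2)^{1/2}\,h\,\zeta^{-3/2}. \tag{20}$$

The time integral of the oscillating part is $o(1)$, together with its $\psi$-derivatives. Subtracting this integral from $\psi$ and applying Gronwall's inequality shows that **the exact flow and the flow of Eq. (19) differ by $o(1)$ in $C^1$, on bounded sets and bounded intervals of $T$**.

Every odd order therefore leads to the same envelope equation, and localization depends on the ratio $h/\zeta^{3/2}$.

## 3 Duffing oscillator response in high-order superharmonic regimes

This section shows that the upper bound (10) on the pump has the correct exponent. A positivity argument gives this at $F=0$, and potential theory carries it to finite forcing.

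Define positive numbers $w_k$, for odd $k<m$, and $c_m$ by

$$\Big(1-\frac{k^2}{m^2}\Big)w_k=\delta_{k1}+\sum_{k_1+k_2+k_3=k}w_{k_1}w_{k_2}w_{k_3},\qquad c_m=\sum_{k_1+k_2+k_3=m}w_{k_1}w_{k_2}w_{k_3}, \tag{21}$$

where all indices are positive and odd.

**Lemma 5.** *For fixed $m$ and small $|F|$, one has $|h(F,\nu)|\le C_m|F|^m$ and $h_m(F)=\pm c_m(F/2)^m(1+O(F))$.*

*Proof.* By (10) and Lemma 1(i), $h=O(|F|^{(1-\eta)m})$ for every $\eta$. Being holomorphic, $h$ vanishes to order at least $m$. Schwarz's lemma gives the first claim.

Take $\nu=\nu_m(F)$. Since $\omega-1=O(|F|^2e^{2|\operatorname{Im}\tau|})$, the difference $\theta-\tau$ is bounded on the strip $|\operatorname{Im}\tau|\le(1-2\eta)\ln(1/|F|)$. Hence $U$ is bounded there. As for $h$, it follows that the $k$-th Fourier coefficient of $U$ in $\tau$ has the form $U_k(F/2)^{|k|}+O(F^{|k|+1})$.

Now take the $k$-th harmonic of Eq. (11) at order $F^k$, using $\Theta=1/m+O(F)$. Products involving a negative harmonic are of higher order. For $k<m$ this yields $U_k=\sigma^{k-1}w_k$. For $k=m$ the linear term drops out, which gives the formula for $h_m$. ∎

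In particular, $c_3=(9/8)^3$ reproduces the forcing term $\Lambda^3$ of [11].

**Lemma 6.** $\liminf_{m\to\infty}c_m^{1/m}\ge1/Z$.

*Proof.* Let $\mathsf D=x\,d/dx$ and $y=\sum_{k<m}w_kx^k-v(x)$. The divisors in (21) lie in $(0,1)$. By induction, the coefficients of $y$ below degree $m$ are therefore nonnegative. Equation (21) gives

$$(1-3v^2-m^{-2}\mathsf D^2)y=m^{-2}\mathsf D^2v+3vy^2+y^3-c_mx^m+O(x^{m+1}). \tag{22}$$

Define $p=\sum_{j=1}^mp_jx^j$ by $(2-j/m)p_j=(3v^2+p^2)_j$, and set

$$A=x^{-m}\exp\Big(m\int_0^xp\,\frac{dx}x\Big).$$

Then $m^{-2}\mathsf D^2A=\big((p-1)^2+\mathsf Dp/m\big)A=\big(1-3v^2+O(x^{m+1})\big)A$.

Multiply (22) by $A$ and take the constant term. The left side gives zero, because $\mathsf D^2$ is symmetric for this pairing. The coefficients of $A$, and those of $\mathsf D^2v$, $vy^2$ and $y^3$ through degree $m$, are nonnegative. Keeping only the term $x$ of $\mathsf D^2v$ yields

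$$c_m\ge m^{-2}[x^{m-1}]\exp\Big(m\int_0^xp\,\frac{dx}x\Big).$$

The series $p^0=1-\varpi$ solves $2p^0=3v^2+(p^0)^2$, so $p_j\ge p_j^0\ge0$ for $j\le m$. Consequently

$$c_m\ge m^{-2}[x^{m-1}]G(x)^m,\qquad G(x)=\exp\int_0^x(1-\varpi)\frac{dx}x.$$

The series $G$ is even and has nonnegative coefficients. Also $G(F_c)=F_c/Z$, and $\mathsf DG/G=1$ at $F_c$ because $\varpi(F_c)=0$. Thus $G(F_cx)/G(F_c)$ is the generating function of an even-valued random variable $X$ of mean $1$. For independent copies of $X$,

$$[x^{m-1}]G^m=F_cZ^{-m}\Pr(X_1+\dots+X_m=m-1).$$

Let $\pi_0=\min\{\Pr(X=0),\Pr(X=2)\}>0$ and $j=\lceil\eta m\rceil$. By the weak law of large numbers, for large $m$ the first $m-j$ variables sum to within $j/2$ of $m-j$ with probability at least $1/2$. The amount missing from $m-1$ is then an even number in $[0,2j]$. The last $j$ variables supply it with probability at least $\pi_0^j$. Hence $\liminf c_m^{1/m}\ge\pi_0^\eta/Z$ for every small $\eta>0$. ∎

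**Proposition 7.** *For every closed interval $J\subset(0,F_0]$ of positive length,*

$$\lim_{m\to\infty}\ \max_{F\in J}\Big(\frac1m\ln|h_m(F)|+r(F)\Big)=0.$$

*Proof.* Write the expression in parentheses as

$$\Psi_m=\frac1m\ln\big|h_m/F^m\big|+\big(r+\ln|F|\big).$$

For large $m$ it is subharmonic on $\mathcal D$, by Lemmas 1 and 5. Apply (10) on $\partial\mathcal D$ with $\eta$ arbitrarily small. The maximum principle gives $\Psi_m\le\epsilon_m$ on $\mathcal D$, where $0\le\epsilon_m\to0$. On the other hand, $\Psi_m(0)=\ln(Zc_m^{1/m})$ has nonnegative lower limit by Lemma 6.

Suppose that $\Psi_m\le-\epsilon<0$ on $J$ along a subsequence. Let $\beta>0$ be the harmonic measure of $J$, seen from $0$, in $\operatorname{int}\mathcal D\setminus J$. A subharmonic function is bounded by the average of its boundary bounds against harmonic measure (the two-constants theorem [18]). Hence $\Psi_m(0)\le-\beta\epsilon+\epsilon_m$, which is a contradiction. ∎

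The proposition does not exclude zeros of $h_m$. It shows that every interval of forcing amplitudes contains a pump of the full exponential size, which is all that Section 4 requires.

## 4 Nucleation, stability and thresholds of stationary solitons

Let $e_n=|u_n-U|+|\dot u_n-\dot U|$ measure the departure of cell $n$ from the common background. A *soliton at cell $n_0$* is a $2\pi/\Theta$-periodic solution of Eq. (2) that is exponentially stable in the supremum norm and satisfies, at all times,

$$M\sqrt\zeta\le e_{n_0}\le C\sqrt\zeta,\qquad e_n\le\sqrt\zeta/M\quad(n\ne n_0). \tag{23}$$

Since $M$ can be enlarged, any fixed contrast is allowed.

The soliton is *reachable from rest* if the motionless chain converges to it under a finite sequence of settings of $F$, $\Theta$ and an added stiffness at $n_0$. The last setting has no added stiffness and is held forever.

The chain is *$\rho$-monostable* if any two solutions satisfying

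$$\sup_{t\ge0}\sup_n\big(|u_n-u^0|+|\dot u_n|\big)\le\rho \tag{24}$$

converge to each other, uniformly in $n$. In a periodic chain, comparing a solution with its shift then gives $u_{n+1}-u_n\to0$. This excludes every lasting localized motion in the region (24), whether periodic in time or not. Solitons lie in that region when $\zeta$ is small.

**Theorem A (every odd order).** *There is $\rho>0$ such that, for each odd $m\ge3$, there are $A_m,B_m>0$ with the following properties for all small $\zeta$ and all admissible chains.*

*(a) For each cell $n_0$, some drive with $F\le B_m\zeta^{3/(2m)}$ and $\Theta=1/m+o(1)$ sustains a soliton at $n_0$ that is reachable from rest.*

*(b) If $0\le F\le A_m\zeta^{3/(2m)}$ and $|1/\Theta-m|\le1/10$, the chain is $\rho$-monostable.*

**Theorem B (lowest frequency).** *Let $\Theta_*$ be given by (1). There is $\rho>0$ such that, for each $\delta\in(0,1)$, the following holds for all small $\zeta$ and all admissible chains.*

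*(a) For each cell $n_0$, some drive with $F\le F_0$ and $\Theta\le(1+\delta)\Theta_*$ sustains a soliton at $n_0$ that is reachable from rest.*

*(b) If $0\le F\le F_0$ and $0<\Theta\le(1-\delta)\Theta_*$, the chain is $\rho$-monostable.*

### 4.1 On the absence of localization under a weak pump

**Lemma 8.** *Consider $dx/dT=-\operatorname{diag}(d_n(T))x+i\mathcal L(T)x$ with bounded coefficients and $d_n\ge d>0$. Suppose $\mathcal L$ is real and symmetric, has range $\alpha$, and has off-diagonal entries bounded by $M'$. Then*

$$\|x(T)\|\le Ce^{-d(T-T_0)/2}\|x(T_0)\|\qquad(T\ge T_0),$$

*where $C$ depends only on $d$, $M'$ and $\alpha$. The same holds in the norm $\sup_ne^{c|n-n_0|}|x_n|$ for small $c>0$.*

*Proof.* Let $V_k=\sum_ne^{-\beta|n-k|}|x_n|^2$. By symmetry, $\mathcal L$ enters $dV_k/dT$ only through differences of weights. Hence $dV_k/dT\le(-2d+C\beta)V_k\le-d\,V_k$ for small $\beta$. Both claims follow from $|x_k|^2\le V_k$, with $c\le\beta/4$. ∎

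**Proposition 9.** *There are $\rho,c_0>0$ such that, for small $\zeta$, the chain is $\rho$-monostable whenever (13) holds with $C_1=c_0$.*

*Proof.* Condition (24) gives $\|z\|\le C\rho+o(1)$. Along a given solution, $\Omega(|z_n|^2,\theta)$ is a real diagonal coefficient. Lemma 8 therefore applies to the first three terms of Eq. (14). By Duhamel's formula and (16), $Y=\limsup_{t\to\infty}\|z\|$ satisfies

$$Y\le C|h|/\zeta+o(\sqrt\zeta)+\big(C\rho+o(1)\big)Y.$$

For small $\rho$ this gives $Y\le(Cc_0+o(1))\sqrt\zeta$.

The difference of two such solutions obeys the linear equation with diagonal $\Omega(0,\theta)$, plus a perturbation. At large times, this perturbation has operator norm at most $(Cc_0^2+o(1))\zeta$. For small $c_0$, Lemma 8 and Gronwall's inequality give exponential decay. ∎

### 4.2 On nucleation by a temporary defect

Label the chosen cell $0$. By (15) and (20), an added stiffness $f$ there adds to $\mathcal L_{00}$ the amount

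$$\mu=\frac{s\bar\omega f}{2\zeta}\Big\langle\frac{1-3s(u^0)^2}{\omega^4}\Big\rangle.$$

Any bounded $\mu$ can thus be produced with $f=O(\zeta)$. The idea is to bring this cell close to resonance with the defect, and to withdraw the defect as the nonlinear frequency shift takes its place.

**Lemma 10.** *Let $\Delta$ be large, and let $P$ be real with $|P|\le P_{\max}:=\big(2(1+M^2)\Delta\big)^{1/2}$. There are a defect $\mu$ and an equilibrium $\psi^*$ of Eq. (19) with this defect, both continuous in $(P,\mathcal L)$, such that*

$$\psi_0^*=\frac{P\,(1+O(\Delta^{-1}))}{d_0-i},\qquad \psi_n^*=O(|P|/\Delta)\quad(n\ne0),\qquad \mu=\Delta+1-\mathcal L_{00}-|\psi^*_0|^2. \tag{25}$$

*The linearized flow at $\psi^*$ has norm at most $C_\Delta e^{-T/4}$.*

*Proof.* Impose the last relation in (25), and write $\psi_0=Py_0$ and $\psi_n=Py_n/\Delta$ for $n\neq0$. The equilibrium equations become

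$$(d_0-i)y_0=1+O(\Delta^{-1}),\qquad y_n=-i+\mathcal L_{n0}y_0+O(\Delta^{-1}).$$

The errors are bounded in $C^1$ on bounded sets. Substituting the first equation into the second gives a contraction, which proves (25).

Write the perturbation of cell $0$ as $e^{i\arg\psi_0^*}(x_1+ix_2)$, with any phase if $P=0$. Let $Y$ collect the other cells. Put

$$\lambda=(1+2|\psi_0^*|^2)^{1/2}\le C\Delta^{1/2},\qquad X=\lambda^{1/2}x_1+i\lambda^{-1/2}x_2.$$

The linearized equations are

$$\frac{dX}{dT}=(-d_0+i\lambda)X+K_1Y,\qquad \frac{dY}{dT}=(-i\Delta+\mathcal B)Y+K_2X+O(\Delta^{-1})Y.$$

Here $\mathcal B$ is the restriction of $-\operatorname{diag}(d_n)+i\mathcal L$ to $n\ne0$. The maps $K_1,K_2$ are real-linear and have norm $O(\Delta^{1/4})$.

In the variables

$$\tilde X=X+K_1\Big(\frac Y{i\Delta}\Big),\qquad \tilde Y=Y-\frac{K_2X}{i\Delta},$$

the leading couplings cancel. The generator becomes $\operatorname{diag}(-d_0+i\lambda,\,-i\Delta+\mathcal B)+O(\Delta^{-1/4})$. By Lemma 8, the block-diagonal part has flow bounded by $Ce^{-T/2}$, with $C$ independent of $\Delta$. Gronwall's inequality completes the proof. ∎

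Fix such a $\Delta$. The chain with the defect is admissible for a larger fixed $M$, so Section 2 applies to it. With $\Theta$ tuned by (18), Eq. (20) defines a continuous real function $P(F)$ with $P(0)=0$.

**Proposition 11.** *Let $m=O(\ln(1/\zeta))$. Suppose that $e^{-mr(F_2)}\le\zeta^{7/5}$ and $|P(F_2)|\ge P_{\max}$ for some $F_2\le F_0$. For small $\zeta$, there is $F_1<F_2$, with $|P(F_1)|\ge1$, at which the original chain has a soliton at cell $0$ reachable from rest.*

*Proof.* Increase $F$ from $0$ until $|P|$ first reaches $P_{\max}$. On this interval (13) holds, by Lemma 1(iii). By (25), $\mu$ is positive at the start and negative at the end. Let $F_1$ be its first zero. There $|\psi^*_0|^2=\Delta+O(1)$, so $|P(F_1)|\ge1$.

Choose $T_1$ with $C_\Delta e^{-T_1/4}\le1/4$. On a ball of fixed small radius about $\psi^*$, the time-$T$ maps of Eq. (19), for $T\in[T_1,T_1+1]$, are $1/3$-Lipschitz. This holds uniformly for $F\in[0,F_1]$. By Section 2.4, some power of the exact period map is a $1/2$-contraction of this ball into itself. Its fixed point lies within $o(1)$ of $\psi^*$.

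The period map commutes with that power and moves points by $o(1)$. By uniqueness, it fixes the same point. This gives exponentially stable periodic solutions of Eq. (2) that depend continuously on $F\in[0,F_1]$. At $F=0$ the solution is the state of rest.

At $F_1$ the added defect vanishes, $|\psi_0^*|$ is close to $\Delta^{1/2}$, and all other components are $O(\Delta^{-1/2})$. Up to an error $o(\sqrt\zeta)$, the quantity $e_n$ is comparable to $\sqrt\zeta\,|\psi_n^*|$. Hence (23) holds if $\Delta$ was taken large enough.

For fixed $\zeta$, the basins of these solutions contain balls of a common radius. Subdivide $[0,F_1]$ so finely that each solution, at forcing phase zero, lies in the interior of the basin of the next. Holding each setting for sufficiently many whole forcing periods carries the chain from rest to the soliton. ∎

The same argument with no distinguished cell gives a stable unexcited state at the same drive, with $\|\psi\|=O(\Delta^{-1/2})$. Monostability therefore fails at $F_1$ for every admissible chain, including a single oscillator.

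### 4.3 On the forcing threshold and the lowest frequency

*Proof of Theorem A.* For $F=O(\zeta^{3/(2m)})$, Lemma 1(i) gives $e^{-mr}=O(\zeta^{3/2})$.

For (a), take $F_2=B_m\zeta^{3/(2m)}$. Lemma 5 and (20) give $|P(F_2)|\ge P_{\max}$ if $B_m$ is large. Proposition 11 applies, and $\Theta=\bar\omega/\nu\to1/m$.

For (b), $|\nu-m|\le3/20$ when $\zeta$ is small. Lemma 5 gives $|h|\le c_0\zeta^{3/2}$ if $A_m$ is small, and Proposition 9 applies. ∎

*Proof of Theorem B.* For (b), let $m$ be an odd integer nearest to $\nu=\bar\omega/\Theta$. Since $\nu\to\infty$ and $S$ decreases,

$$mr(F)=\frac m\nu\,\frac{S(F)}\Theta\ge\frac32\Big(1+\frac\delta2\Big)\ln\frac1\zeta.$$

Estimate (10) with $\eta=\delta/10$ gives $h=o(\zeta^{3/2})$. Proposition 9 applies.

For (a), fix $0<\eta\le1/20$ and choose an odd $m$ with

$$mr(F_0)=\tfrac32(1-\eta)\ln(1/\zeta)+O(1).$$

Then $e^{-mr}\le\zeta^{7/5}$ on $[0,F_0]$. Take a fixed interval $J$, ending at $F_0$, on which $r\le(1+\eta)r(F_0)$. By Proposition 7, some $F_2\in J$ satisfies

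$$|h_m(F_2)|\ge\zeta^{\frac32(1-\eta^2)+o(1)}.$$

Hence $|P(F_2)|\to\infty$, and Proposition 11 gives a soliton at some $F_1<F_2$.

At $F_1$ one has $|h|\ge c\zeta^{3/2}$. Comparison with (10) yields $r(F_1)\le(1-\eta)^{-2}r(F_0)+o(1)$. Since $r$ decreases strictly, $F_1$ is arbitrarily close to $F_0$ when $\eta$ and $\zeta$ are small. Finally,

$$\frac{\Theta}{\Theta_*}=\frac{\bar\omega(F_1)}{\bar\omega(F_0)}\,\frac{1+o(1)}{1-\eta}\le1+\delta$$

for a suitable choice of $\eta$. ∎

### 4.4 On the role of disorder

The theorems cover every pattern of stiffness, damping and coupling allowed by (3), provided the drive is tuned to the given chain. Permanent defects of either sign are included, and they do not affect the constant in (1).

The temporary defect has $\mu\ge0$. It therefore stiffens the cell in a hardening chain and softens it in a softening chain. The restriction to frequency-lowering defects reported in [11], and the loss of localization after their removal, are thus not general properties of superharmonic resonance.

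In a periodic chain the soliton also has exponential tails:

$$|u_{n+1}-u_n|\le C\sqrt\zeta\,e^{-c|n-n_0|}.$$

To see this, note that the changes of variables commute with shifts. The difference $x_n=\psi_{n+1}-\psi_n$ is then a bounded solution of an equation as in Lemma 8, with a bounded source on two cells and a linear perturbation of norm $O(\Delta^{-1})+o(1)$. This norm bound also holds with small exponential weights, because every operator in Proposition 4 has finite range or is a Neumann series of such operators. For large $\Delta$, the Duhamel series for $x$ therefore converges in the weighted norm, which gives the estimate.

## 5 Concluding remarks

Weakly damped Duffing chains localize energy at every odd superharmonic order, and disorder is not needed to sustain the localized state. In all cases the condition is that the pump $h$ reach the size $\zeta^{3/2}$. At a fixed order, $h$ is proportional to $F^m$, which gives the threshold $\zeta^{3/(2m)}$. At finite forcing, the attainable pump has exponential order $e^{-S(F)/\Theta}$, which gives Eq. (1). For device design, this means that the usable ratio of natural frequency to excitation frequency is unbounded but grows only as the logarithm of the quality factor.

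The results have several limits:

- They are asymptotic. The required smallness of $\zeta$ has not been computed, so no claim is made about the particular parameter values simulated in [11].
- The solitons constructed are concentrated on one cell, and the excitation is the same in all cells.
- The construction tunes the frequency to a relative accuracy of order $\zeta$.
- Monostability is proved in a fixed neighborhood of the quasi-static motion, so attractors of larger amplitude are not excluded.

Broad solitons, the prefactor of $h_m$, and hardening chains with $F_0\ge F_c$ remain open.

## Appendix A: Analytic properties of the quasi-static motion

This appendix proves Lemma 1. Put $x=\sigma F\cos\tau$. For $0<|F|<F_c$, the set $\mathcal T=\{\tau:x\in\Sigma\}$ is the plane minus disjoint arcs running from the points $\pm\tau_*+k\pi$ to infinity. It is simply connected. On it, $\theta(\tau)$ is holomorphic and odd, has nonzero derivative, and commutes with translation by $\pi$.

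**Part (i).** Use $x$ as the integration variable near the endpoint in (6). This shows that $\theta(\tau_*)$ is locally holomorphic in $F$, so $r$ is harmonic for $F\ne0$.

On the vertical segment from the real axis to $\tau_*$, one has $|x|\le F_c$ and $\omega-1=O(|x|^2)$. Also $\bar\omega-1=O(|F|^2)$. Hence $r=\operatorname{Im}\tau_*+O(1)=-\ln|F|+O(1)$ near $0$, and the singularity of $r+\ln|F|$ is removable.

To find its value at $0$, let $F\downarrow0$ in (7). The upper limit is $\ln(2F_c/F)+o(1)$. Measuring $y$ from that limit, dominated convergence shows that the integral of $1-\varpi$ tends to $\ln(F_c/Z)$. The value is therefore $\ln2Z$. Positivity of $r$ near $[0,F_0]$ follows by continuity.

**Part (ii).** In the upper half-plane, along a ray on which $\arg x$ is constant and $|x|\ge F_c$,

$$d\theta=i\,\frac{\varpi(x)}{\bar\omega}\Big(1-\frac{\sigma^2F^2}{x^2}\Big)^{-1/2}\frac{d|x|}{|x|}.$$

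Choose $\mathcal D$ thin. The factor multiplying $i\,d|x|/|x|$ then has argument at most $\pi/3$ in modulus, both on the cuts and for large $|x|$. Therefore $\operatorname{Im}\theta\ge r$ on both sides of the upper arcs. Since $|\varpi|\to\infty$ at infinity, also $\operatorname{Im}\theta\to\infty$ as $\operatorname{Im}\tau\to\infty$. Oddness gives the corresponding statements in the lower half-plane.

Modulo $\pi$, the restriction of $\theta$ to the preimage of the strip $|\operatorname{Im}\theta|<r$ is thus a proper local homeomorphism, and hence a covering. The strip is simply connected, so it carries an inverse branch $\tau(\theta)$ with $\tau(0)=0$. For thin $\mathcal D$, the real $\tau$-axis is mapped into the strip. The branch is therefore odd and commutes with translation by $\pi$. It solves $d\tau/d\theta=\bar\omega/\omega$, so it is jointly holomorphic in $(F,\theta)$.

Now restrict to $|\operatorname{Im}\theta|\le(1-\eta/2)r$. For $F$ away from $0$, the functions in (ii) are bounded there by compactness. For small $F$, the equation

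$$d\tau/d\theta=1+O(|F|^2e^{2|\operatorname{Im}\tau|})$$

keeps $\tau-\theta$ bounded, so $x=O(|F|^{\eta/2})=O(1/r)$. In both cases, Cauchy's estimates on the Fourier coefficients give (ii).

**Part (iii).** The function $\varpi$ decreases on $[0,F_c]$, and the upper limits in (7) decrease strictly with $F$. Hence $S$ decreases strictly. In the hardening case $\bar\omega$ increases, so $r=S/\bar\omega$ decreases strictly. In the softening case, $-\ln\varpi$ is an even series with nonnegative coefficients. Thus $\varpi(F\cos\tau)/\varpi(F\cosh y)$ increases with $F$, and $\varpi(F\cosh y)/\bar\omega$ decreases. Again $r$ decreases strictly. ∎

## Appendix B: Construction of the normal form

This appendix proves Lemma 3. It uses Lie transforms with a Fourier cutoff, as is standard in exponential averaging [13, 19]. No analyticity in $\theta$ is lost during the iteration.

Treat $z$ and $\bar z$ as independent variables. For $f=\sum f_{jlk}z^j\bar z^le^{ik\theta}$, put

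$$|f|_\varrho=\sum|f_{jlk}|\varrho^{j+l}e^{\kappa|k|},\qquad\kappa=0.9r.$$

Rescale $z$ by a small fixed factor $\rho_1$ and divide $H$ by $\rho_1^2$. Then $H-z\bar z$ has norm $\epsilon_0\le C(\rho_1+1/(m^2r))$ at $\varrho=3$.

**One step.** Suppose the current Hamiltonian is $N(z\bar z,\theta)+f$, with $|\partial_IN-1|_\varrho\le1/40$. Let $f^=$ be the part of $f$ with $j=l$, and define

$$\mathcal M=\nu^{-1}\partial_\theta+i(\partial_IN)(z\partial_z-\bar z\partial_{\bar z}).$$

Solve $\mathcal M\mathcal G=f-f^=$ on the monomials with $j\ne l$ and $|k|\le0.9m$. When $\partial_IN=1$, the divisors satisfy $|k/\nu+j-l|\ge|j-l|/20$. Multiplication by $\partial_IN$ preserves $j-l$. A Neumann series therefore solves the truncated equation, with

$$|\mathcal G|_\varrho\le|(z\partial_z-\bar z\partial_{\bar z})\mathcal G|_\varrho\le40|f|_\varrho.$$

The residual $e=f-f^=-\mathcal M\mathcal G$ has norm at most $C|f|_\varrho$ and contains only harmonics $|k|>0.9m$. For real $\theta$ it is thus $O(|f|_\varrho\,e^{-0.81mr})$. Set it aside.

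The time-one flow generated by $\mathcal G$, with the appropriate sign, carries $N+f-e$ to $N+f^=+f_+$. The only $\theta$-derivative in the Lie series occurs in $\mathcal M\mathcal G$, which equals $f-f^=-e$. All remaining brackets differentiate only in $z$ and $\bar z$. Cauchy's estimates give

$$|f_+|_{\varrho-\ell}\le C\ell^{-2}|f|_\varrho^2,\qquad |\partial_If^=|_{\varrho-\ell}\le C\ell^{-1}|f|_\varrho,$$

provided $\ell^{-2}|f|_\varrho$ is small.

**Iteration.** Start from $N=z\bar z$ and use the losses $\ell=\frac12,\frac14,\dots$ in turn. For small $\epsilon_0$, the scheme converges quadratically on $\varrho=2$ and preserves the condition on $\partial_IN$. It gives $\Phi-\mathrm{Id}=O(\epsilon_0)$ and $N-z\bar z=O(\epsilon_0)$.

The transformations leave $\theta$ unchanged. The residuals set aside, composed with the later transformations, therefore sum to $O(e^{-0.81mr})$ for real $\theta$. All Hamiltonians and generators vanish to second order at $z=0$.

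The transformed Hamiltonian differs from $H\circ\Phi$ by terms bounded by the sum of the quantities $|\nu^{-1}\partial_\theta\mathcal G|$. For real $\theta$ this sum is $O(1/(mr))$, because $|k|e^{-\kappa|k|}\le1/\kappa$. This proves (i).

Every step commutes with rescaling $z$, so the Taylor coefficients in the original variable do not depend on $\rho_1$. Letting $\rho_1\to0$ in the bounds for $D\Phi(0,\theta)$ and $\Omega(0,\theta)$ proves (ii). Every step also preserves holomorphy in the parameters and reality for real parameters, which proves (iii). ∎
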